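\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\alg}{\mathcal{L}}
\newcommand{\Inf}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}
\title[Slow strong approximation of scalar SDEs]{On arbitrarily slow strong approximation of scalar SDEs from adaptive linear information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaroslavtseva \cite{Y17} has shown that there are four-dimensional stochastic differential equations (SDEs) with smooth and bounded coefficients for which all methods based on adaptive point evaluations of the driving Brownian motion converge arbitrarily slowly in the strong sense. She conjectured that such a result persists if arbitrary continuous linear functionals may be evaluated. For non-adaptive point evaluations the dimension was later reduced to two in \cite{GJS17}. We prove the conjecture, and we prove it in dimension one. Our SDEs have no drift, and their diffusion coefficient is real analytic with values in $[1,3]$. For the explicit equation $dX=(2+\cos(\exp(X^3)))\,dW$ we show that the minimal error achievable with $N$ functionals on average is $\exp(-\Theta((\ln N)^{2/3}))$.
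\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\N$ and $T\in(0,\infty)$, and consider the autonomous SDE
\begin{equation}\label{sde0}
\begin{aligned}
dX(t)&=\mu(X(t))\,dt+\sigma(X(t))\,dW(t),\quad t\in[0,T],\\
X(0)&=x_0,
\end{aligned}
\end{equation}
where $x_0\in\R^d$, $\mu,\sigma\colon\R^d\to\R^d$ and $W$ is a scalar Brownian motion. If $\mu$ and $\sigma$ are smooth and bounded, then \eqref{sde0} has a unique strong solution. We ask whether these assumptions guarantee any speed of convergence in absolute mean for approximations of $X(T)$, provided that the equation is scalar, or that the approximations may use general linear information about $W$.

For globally Lipschitz continuous coefficients the Euler scheme converges with rate $1/2$, see \cite{m55}. Polynomial rates are also available under various weaker conditions, see e.g.\ \cite{GR11,HJK12}.

For smooth and bounded coefficients the Euler scheme may fail to have any polynomial rate, as was discovered by Hairer, Hutzenthaler and Jentzen \cite{HHJ15}. Jentzen, M\"uller-Gronbach and Yaroslavtseva \cite{JMGY16} then constructed, for every positive null sequence $(a_N)_{N\in\N}$, such an SDE with $d=4$ and
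\begin{equation}\label{slow}
\EE\|X(T)-\widehat X_N\|\ge a_N
\end{equation}
for all $N$ and all $\widehat X_N$ based on the values of $W$ at $N$ fixed times. This result has been strengthened in two directions. Yaroslavtseva \cite{Y17} proved \eqref{slow} with $d=4$ for methods that choose the number and the location of the evaluation sites adaptively. Gerencs\'er, Jentzen and Salimova \cite{GJS17} proved \eqref{slow} with $d=2$ for non-adaptive methods. See also \cite{MGY18} for a seven-dimensional equation with linearly growing derivatives that is hard for non-adaptive methods.

To our knowledge, two questions have remained open. The first is whether \eqref{slow} can happen for $d=1$. The constructions in \cite{JMGY16,GJS17} create an error in one component and magnify it in another one, and the lower bounds for scalar equations in \cite{HHM19,HJ19} are polynomial. The second question, raised in \cite{JMGY16}, concerns methods that evaluate arbitrary continuous linear functionals of $W$, e.g.\ time integrals or Fourier and wavelet coefficients. The SDEs in \cite{JMGY16,Y17} are solved exactly by two such functionals, and those in \cite{GJS17} by one. Nevertheless, it is conjectured in \cite[Section~1]{Y17} that a negative result holds for adaptive methods of this type as well. Polynomial lower bounds are known for linear information in the case of global approximation \cite{HMR02}, and for values and integrals of $W$ on a fixed grid in the case of an irregular drift \cite{EMGY25}.

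In this article we answer both questions by one family of equations,
\[
dX(t)=\bigl(2+\cos\psi(X(t))\bigr)\,dW(t).
\]
Theorem~\ref{t1} gives a lower bound in terms of $\psi$ for the error of every method that uses $N$ adaptively chosen continuous linear functionals of $W$ on average. As in \cite{Y17}, the method may also use the whole path of $W$ after a time $\delta>0$. By Corollary~\ref{cor2} and a rescaling of the state, \eqref{slow} holds for all these methods with $d=1$, $\mu=0$ and a real analytic $\sigma$ that is bounded and bounded away from zero. Corollary~\ref{cor1} provides explicit examples with upper and lower bounds that match up to the constant in the exponent.

In \cite{JMGY16,Y17,GJS17} the time interval on which $W$ is hidden may also shrink arbitrarily fast with $N$. We extend this version to adaptive linear information with $d=2$ (Theorem~\ref{t2}), and we show that it is false for $d=1$ (Proposition~\ref{p1}). Thus the dimension is optimal in both results.

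Several of our ingredients come from earlier work. Placing high frequencies in rarely visited regions is the idea of \cite{HHJ15,JMGY16}. That an oscillating diffusion coefficient can decouple a solution from its driving noise underlies Barlow's SDEs without strong solution \cite{B82}. It also underlies the SDE without a global flow of Li and Scheutzow \cite{LS11}, who use homogenization at increasing frequencies. The main new step is to show that no adaptive linear information captures this decoupled part of the solution, see Lemmas~\ref{block} and~\ref{periodic}.

The article is organized as follows. Section~\ref{not} contains notation. The SDEs and the approximations are introduced in Sections~\ref{setting} and~\ref{approx}. Section~\ref{results} presents the results, and Theorems~\ref{t1} and~\ref{t2} are proved in Sections~\ref{proof1} and~\ref{proof2}.

\section{Notation}\label{not}

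We write $|J|$ for the length of an interval $J$ and $\|\cdot\|$ for the Euclidean norm. We put $C_0=\{w\in C([0,1]):w(0)=0\}$ and $H=L^2([0,1])$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_H$. The letter $B$ denotes a standard Brownian motion on $[0,1]$, and $B[h]=\int_0^1h\,dB$ for $h\in H$.

Spaces of continuous functions carry the supremum norm and its Borel $\sigma$-field. The dual $E^*$ of such a space $E$ carries the $\sigma$-field generated by the maps $\ell\mapsto\ell(w)$, $w\in E$. Since $E$ is separable, $(\ell,w)\mapsto\ell(w)$ is jointly measurable.

\section{Two families of SDEs with smooth and bounded coefficients}\label{setting}

Let $W$ be a standard scalar Brownian motion on $[0,T]$, and put $\sigma_0(u)=2+\cos u$. For $\psi\in C^\infty(\R)$ our main object is the scalar SDE
\begin{equation}\label{sde1}
dX^\psi(t)=\sigma_0\bigl(\psi(X^\psi(t))\bigr)\,dW(t),\qquad X^\psi(0)=0.
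\end{equation}

The second family is needed only for Theorem~\ref{t2}. Fix $0<\tau_0<\tau_1<\tau_2<T$ and smooth functions $f_1,f_2\colon\R\to[0,1]$ such that $f_1=1$ on $(-\infty,\tau_0]$, $f_1=0$ on $[\tau_1,\infty)$, $f_2=0$ on $(-\infty,\tau_1]$ and $f_2=1$ on $[\tau_2,\infty)$. Let $\widetilde X^\psi(0)=0$ and
\begin{equation}\label{sde2}
\begin{aligned}
d\widetilde X^\psi_1(t)&=f_1(\widetilde X^\psi_2(t))\Bigl(\frac{dt}{1+\widetilde X^\psi_1(t)^2}+dW(t)\Bigr),\\
d\widetilde X^\psi_2(t)&=\Bigl(1+f_2(\widetilde X^\psi_2(t))\bigl(1+\cos\psi(\widetilde X^\psi_1(t))\bigr)\Bigr)\,dt.
\end{aligned}
\end{equation}
This is the construction of \cite{GJS17} with an additional nonlinear drift in the first component.

The coefficients of \eqref{sde1} and \eqref{sde2} are smooth and bounded, so strong existence and pathwise uniqueness hold. In particular, two solutions of the scalar equation with the same driving Brownian motion almost surely keep their initial order.

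\section{Adaptive strong approximations based on linear functionals}\label{approx}

We use the model of \cite[Section~4]{Y17} with functionals in place of evaluation sites. Let $J\subseteq(0,T)$ be a nonempty open interval and put $C_J=C([0,T]\setminus J)$. The path $V=W|_{[0,T]\setminus J}$ is available at no cost. A method is given by measurable mappings
\[
\varphi_n\colon\R^{n-1}\times C_J\to C([0,T])^*,\quad
\chi_n\colon\R^n\times C_J\to\{0,1\},\quad
\phi_n\colon\R^n\times C_J\to\R^d
\]
for $n\in\N$. Its $n$-th observation and its data after $n$ steps are
\[
y_n=\varphi_n(y_1,\dots,y_{n-1},V)(W),\qquad D_n=(y_1,\dots,y_n,V).
\]
It stops at $\nu=\min\{n\in\N:\chi_n(D_n)=1\}$ and returns $\widehat X=\phi_\nu(D_\nu)$. For $N\in\N$ let $\alg^J_N$ be the class of all such $\widehat X$ with $\EE\nu\le N$. For an $\R^d$-valued random variable $Z$ put
\[
e^J_N(Z)=\inf_{\widehat X\in\alg^J_N}\EE\|Z-\widehat X\|.
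\]
The class $\alg_N^J$ grows if $N$ increases or $J$ shrinks. We abbreviate $e_N^\delta=e_N^{(0,\delta)}$. The methods studied in \cite{Y17} are those in $\alg_N^{(0,\delta)}$ that use only point evaluations.

\section{Main results}\label{results}

The following theorem shows that \eqref{sde1} is hard to approximate as soon as $\psi$ is steep on some interval. It is proved in Section~\ref{proof1}. We have not tried to optimize the exponent $6$.

\begin{theorem}\label{t1}
There are absolute constants $c_1,c_2,c_3>0$ with the following property. Let $\delta\in(0,T]$, $\psi\in C^\infty(\R)$, $N\in\N$, $R>0$ and $r\in(0,\sqrt\delta]$. Assume that $[-R,R]$ contains a closed interval of length $4r$ on which
\begin{equation}\label{steep}
\psi'\ge c_3N^6/r\qquad\text{and}\qquad|\psi''|\le\psi'/r.
\end{equation}
Then
\[
e_N^\delta(X^\psi(T))\ge c_1\,\frac{r^2}{\sqrt\delta}\,\exp\Bigl(-\frac{2R^2}{\delta}\Bigr)-\frac{c_2\sqrt T}{N}.
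\]
\end{theorem}

We first apply Theorem~\ref{t1} to explicit equations. For these no polynomial rate is possible, and the Euler scheme is optimal up to the constant in the exponent.

\begin{cor}\label{cor1}
Let $p\ge3$ be an integer, $\psi(x)=\exp(x^p)$ and $\delta\in(0,T]$. Let $\overline X_N$ be the Euler scheme for \eqref{sde1} with step size $T/N$. There are $c,C>0$ such that for all sufficiently large $N$,
\[
e^{-C(\ln N)^{2/p}}\le e_N^\delta(X^\psi(T))\le\EE|X^\psi(T)-\overline X_N(T)|\le e^{-c(\ln N)^{2/p}}.
\]
\end{cor}

\begin{proof}
Put $R=(7\ln N)^{1/p}+1$ and $r=1/(2pR^{p-1})$. For large $N$ we have $\psi'\ge N^7\ge c_3N^6/r$ and $0\le\psi''/\psi'\le1/r$ on $[R-4r,R]$. Since $2/p<1$, Theorem~\ref{t1} gives the first inequality. The second one is obvious.

For the third one we use the Yamada--Watanabe technique, cf.\ \cite{GR11}. Let $h=T/N$ and $\underline t=h\lfloor t/h\rfloor$. Take the time-continuous Euler scheme and put $U=X^\psi-\overline X_N$. For $\varrho>0$ let $\Lambda=\max_{[-\varrho,\varrho]}|\psi'|$, and let $\zeta$ be the minimum of $T$ and the first time at which $|X^\psi|$ or $|\overline X_N|$ reaches $\varrho$. Before $\zeta$, the squared diffusion coefficient of the martingale $U$ is at most $2\Lambda^2(U(t)^2+|\overline X_N(t)-\overline X_N(\underline t)|^2)$. The function $\Psi(z)=\sqrt{z^2+h}$ satisfies $z^2\Psi''(z)\le\sqrt h$ and $\Psi''\le1/\sqrt h$. It\^o's formula therefore gives
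\[
\EE|U(\zeta)|\le(1+10\Lambda^2T)\sqrt h.
\]
By the exponential martingale inequality,
\[
\EE|U(T)-U(\zeta)|\le2\sqrt{T\,\PP(\zeta<T)}\le4\sqrt T\exp(-\varrho^2/(36T)).
\]
Choose $\varrho=(\frac18\ln N)^{1/p}$, so that $\Lambda\le p\varrho^{p-1}N^{1/8}$.
\end{proof}

The next corollary establishes the conjecture from \cite{Y17} in dimension one.

\begin{cor}\label{cor2}
Let $(a_N)_{N\in\N}\subset(0,\infty)$ tend to zero. There is a real analytic $\psi\colon\R\to\R$ such that for every $\delta\in(0,T]$ there is $\kappa>0$ with
\[
e_N^\delta(X^\psi(T))\ge\kappa\,a_N\qquad\text{for all }N\in\N.
\]
\end{cor}

\begin{proof}
Choose integers $N_1<N_2<\dots$ such that $a_N+1/N\le e^{-k^3}$ for all $N\ge N_k$. Let $g_0\in C^\infty(\R)$ be equal to $1+\ln(kN_{k+1}^6)$ on $[5k,5k+4]$ for every $k\in\N$. By Whitney's approximation theorem \cite[Lemma~6]{W34} there is a real analytic $g$ with $|g-g_0|\le1$ and $|g'-g_0'|\le1$ on $\R$. Put $\psi(x)=\int_0^xe^{g(u)}\,du$. Then $\psi'\ge kN_{k+1}^6$ and $|\psi''|\le\psi'$ on $[5k,5k+4]$.

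Let $r=\min(1,\sqrt\delta)$. For all large $k$ and $N_k\le N<N_{k+1}$, Theorem~\ref{t1} yields
\[
e_N^\delta(X^\psi(T))\ge c_1r^2\delta^{-1/2}e^{-2(5k+4)^2/\delta}-c_2\sqrt T\,e^{-k^3}\ge e^{-k^3}\ge a_N.
\]
The minimal errors are nonincreasing in $N$. They are thus positive for the finitely many remaining $N$, and the claim follows.
\end{proof}

The process $X^\psi/\kappa$ solves a driftless SDE with diffusion coefficient $\sigma_0(\psi(\kappa\,\cdot))/\kappa$, and for this SDE we obtain \eqref{slow}.

With a second component the hidden interval may shrink at any speed. The following theorem is proved in Section~\ref{proof2}. It extends both \cite[Corollary~2]{Y17} and \cite[Theorem~1.2]{GJS17} to adaptive linear information.

\begin{theorem}\label{t2}
Let $(a_N)_{N\in\N}\subset(0,\infty)$ tend to zero and let $(\delta_N)_{N\in\N}\subset(0,\tau_0]$. There are $\psi\in C^\infty(\R)$ and $\kappa>0$ such that
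\[
e_N^J(\widetilde X^\psi(T))\ge\kappa\,a_N
\]
for all $N\in\N$ and all open intervals $J\subseteq(0,\tau_0)$ with $|J|\ge\delta_N$.
\end{theorem}

No scalar equation has this stronger property for all sequences.

\begin{prop}\label{p1}
Let $X$ solve \eqref{sde0} with $d=1$ and smooth bounded $\mu,\sigma$. There is $C>0$ such that $e_1^\delta(X(T))\le C\sqrt\delta$ for all $\delta\in(0,T]$.
\end{prop}

\begin{proof}
Let $X^x$ be the solution on $[0,\infty)$ with initial value $x$. Put $M=\sup|\mu|$ and $v(x)=\EE X^x(T-\delta)$. Then $v$ is continuous and $|v(x)-x|\le MT$. By the Markov property,
\begin{equation}\label{vt}
|\EE v(X^x(t))-v(x)|\le Mt,\qquad t\ge0.
\end{equation}
Approximate $X(T)$ by the solution that starts at $x_0$ at time $\delta$. Since solutions keep their order, the error equals $\EE|v(X(\delta))-v(x_0)|$.

If $\sigma(x_0)=0$, compare $X$ with the constant solution $x_0$ of the equation with drift $\mu-\mu(x_0)$. This shows that $X(\delta)\ge x_0$ a.s.\ or $X(\delta)\le x_0$ a.s. As $v$ is monotone, \eqref{vt} bounds the error by $M\delta$.

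Otherwise let $I$ be a compact interval around $x_0$ on which $\sigma\ne0$, and let $\mathcal G$ be the generator of $X$. Take $p,q\in C^2(I)$ with $p'>0$, $\mathcal Gp=0$ and $\mathcal Gq=M$. By \eqref{vt}, $(v+q)(X^x)$ is a submartingale until $X^x$ leaves $I$. Optional stopping at the exit times of subintervals shows that $(v+q)\circ p^{-1}$ is convex. This function is bounded uniformly in $\delta$, and hence Lipschitz continuous near $p(x_0)$ uniformly in $\delta$. Together with $|v(x)-x|\le MT$ this gives $|v(x)-v(x_0)|\le C'|x-x_0|$ for all $x\in\R$, with $C'$ independent of $\delta$. Finally, $\EE|X(\delta)-x_0|\le M\delta+\sqrt\delta\,\sup|\sigma|$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{proof1}

We first describe the conditional law of a Brownian motion given adaptive linear data. We then treat a periodic diffusion coefficient, and finally we transfer the result to \eqref{sde1}.

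An \emph{$n$-information} is a mapping $\Inf\colon C_0\to\R^n$, $w\mapsto(y_1,\dots,y_n)$, of the form $y_k=\ell_k(y_1,\dots,y_{k-1})(w)$ with measurable $\ell_k\colon\R^{k-1}\to C_0^*$. Concatenating an $n$-information and an $n'$-information gives an $(n+n')$-information.

For $J=(t_*,t_*+\tau)\subseteq(0,T)$ we split $W$ into the independent processes
\begin{equation}\label{split}
W^-=W|_{[0,t_*]},\quad B=\frac{W(t_*+\tau\,\cdot)-W(t_*)}{\sqrt\tau},\quad W^+=W(t_*+\tau+\cdot)-W(t_*+\tau).
\end{equation}

\begin{lemma}\label{reduce}
Consider a method in $\alg_N^J$, let $n\in\N$, and fix the values of $W^-$ and $W^+$. Then $D_n$, as a function of $B$, generates the same $\sigma$-field as some $(n+1)$-information.
\end{lemma}

\begin{proof}
We have $W=w_0+AB$ with a fixed path $w_0$ and a continuous linear map $A$. Knowing $V$ is equivalent to knowing $B(1)$, which we take as the first observation. Afterwards, observing $\ell(W)$ for a known functional $\ell$ is equivalent to observing $(\ell\circ A)(B)$.
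\end{proof}

Let $P$ be an orthogonal projection of finite rank in $H$, let $e_1,\dots,e_q$ be an orthonormal basis of $P(H)$, and let $m\in P(H)$. We denote by $Q_{m,P}$ the law on $C_0$ of
\begin{equation}\label{Q}
B+\int_0^\cdot\Bigl(m(t)-\sum_{k=1}^qB[e_k]\,e_k(t)\Bigr)dt.
\end{equation}
This is the Gaussian measure with mean $\int_0^\cdot m$ and covariance function $\langle(\mathrm{Id}-P)1_{[0,s]},1_{[0,t]}\rangle$. The following fact is standard in information-based complexity, see \cite{TWW88} and, for point evaluations, \cite[Lemma~1]{Y17}.

\begin{lemma}\label{cond}
Let $\Inf$ be an $n$-information. The conditional law of $B$ given $\Inf(B)=y$ has a version $Q_{m_y,P_y}$, where $m_y$ and $P_y$ depend measurably on $y$, $\operatorname{rank}P_y\le n$, and $\EE\|m_{\Inf(B)}\|_H^2\le n$.
\end{lemma}

\begin{proof}
We use induction, starting from $Q_{0,0}$. Condition on the first $k-1$ observations. The law of the path is then some $Q_{m,P}$, and the next functional $\ell$ is fixed. Write $\ell(w)=\int w\,d\lambda$ with a finite signed measure $\lambda$, and put $h(t)=\lambda((t,1])$. Then $\ell(B)=B[h]$ and $\ell(\int_0^\cdot g)=\langle h,g\rangle$ for $g\in H$. The latter identity also shows that $h\in H$ depends measurably on the previous observations.

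On the process \eqref{Q} the functional $\ell$ takes the value $\langle h,m\rangle+B[h-Ph]$. If $h=Ph$, the conditional law does not change. Otherwise put $e=(h-Ph)/\|h-Ph\|_H$. Observing $\ell$ is then equivalent to observing the standard normal variable $z=B[e]$, which is independent of the process \eqref{Q} minus $z\int_0^\cdot e$. The new conditional law is thus $Q_{m+ze,\,P+e\otimes e}$, and $\|m+ze\|_H^2=\|m\|_H^2+z^2$.
\end{proof}

For $P\neq0$ the measure $Q_{m,P}$ is singular with respect to the Wiener measure. However, the increments on an interval $\Delta=[t_0,t_1]\subseteq[0,1]$ are almost Brownian if
\[
\theta(\Delta)=\int_\Delta\Bigl(m(t)^2+\sum_{k=1}^qe_k(t)^2\Bigr)dt
\]
is small. It will be essential that the next bound is of order $\theta(\Delta)$ and not $\sqrt{\theta(\Delta)}$.

\begin{lemma}\label{block}
Let $\theta=\theta(\Delta)\le1/2$. Let $F\colon C_0\to\R$ be a Borel function of $(w(t)-w(t_0))_{t\in\Delta}$ such that $\EE F(B)^2<\infty$, $\EE F(B)=0$ and $\EE(F(B)B[h])=0$ for all $h\in H$. Then
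\[
\Bigl|\int F\,dQ_{m,P}\Bigr|\le\sqrt2\,\theta\,\bigl(\EE F(B)^2\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The operator $1_\Delta P1_\Delta$ on $L^2(\Delta)$ is positive semidefinite and has finite rank. Choose finitely many orthonormal eigenvectors $g_i\in L^2(\Delta)$, with eigenvalues $\lambda_i\ge0$, whose span contains its range and $m1_\Delta$. Put $m_i=\langle m,g_i\rangle$, $\alpha=\sum m_i^2$ and $\beta=\sum\lambda_i$. Then $\alpha+\beta=\theta$.

Let $p_i$ be the density of $\mathcal N(m_i,1-\lambda_i)$ with respect to $\mathcal N(0,1)$, and put $p=\prod_ip_i(B[g_i])$. Under the measure $p\,d\PP$ the increments of $B$ on $\Delta$ are Gaussian, with the same mean and covariance as the increments under $Q_{m,P}$. Hence
\[
\int F\,dQ_{m,P}=\EE(F(B)p)=\EE(F(B)\bar p),\qquad\text{where }\bar p=p-1-\sum_im_iB[g_i].
\]
Since $\EE p=1$ and $\EE(pB[g_i])=m_i$, we have $\EE\bar p^2=\EE p^2-1-\alpha$. Gaussian integration and $\lambda_i\le1/2$ give
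\[
\EE p^2=\prod_i(1-\lambda_i^2)^{-1/2}\exp\Bigl(\frac{m_i^2}{1+\lambda_i}\Bigr)\le e^{\alpha+\beta^2}\le1+\alpha+\beta^2+\theta^2.
\]
Thus $\EE\bar p^2\le2\theta^2$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

For $K>0$ and $x\in\R$ put $\sigma_K(x)=\sigma_0(Kx)$, and let $Y^x$ solve
\[
dY^x(t)=\sigma_K(Y^x(t))\,dB(t),\quad t\in[0,1],\qquad Y^x(0)=x.
\]
The following lemma is the core of the proof.

\begin{lemma}\label{periodic}
There is an absolute constant $C_1\ge400\pi$ such that for all $n\in\N$, $K\ge C_1n^2$, $x\in\R$, all $n$-informations $\Inf$ and all measurable $u\colon\R^n\to\R$,
\[
\EE|Y^x(1)-u(\Inf(B))|\ge1/50.
\]
\end{lemma}

\begin{proof}
At the price of a factor $4$ in $C_1$ we may assume that $\Inf$ includes the observation $B(1)$.

\emph{Step 1: a pathwise decomposition.} We use the Lamperti transform $G(x)=\int_0^x\sigma_K(z)^{-1}dz$. The function $b=-\frac12\sigma_K'\circ G^{-1}$ is smooth and has period $G(2\pi/K)$. For $\Delta=[t_0,t_1]$, $x\in\R$ and every $w\in C_0$ solve
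\[
z(t)=G(x)+\int_{t_0}^tb(z(s))\,ds+w(t)-w(t_0),\qquad t\in\Delta,
\]
and put $Y_\Delta(x,w)=G^{-1}(z(t_1))$. This mapping is continuous in $(x,w)$ and increasing in $x$, and $Y_\Delta(x+2\pi/K,w)=Y_\Delta(x,w)+2\pi/K$. The mappings for adjacent intervals compose to the mapping for their union. By It\^o's formula, $t\mapsto Y_{[t_0,t]}(x,B)$ solves $dY=\sigma_K(Y)\,dB$. Put
\[
Z_\Delta(x,w)=Y_\Delta(x,w)-x-\tfrac32\bigl(w(t_1)-w(t_0)\bigr).
\]
As in the construction of the rotation number of a circle map, monotonicity and periodicity imply
\begin{equation}\label{osc}
|Z_\Delta(x,w)-Z_\Delta(x',w)|\le2\pi/K\qquad\text{for all }x,x'\in\R,\ w\in C_0.
\end{equation}
Let $\varrho$ be the probability measure on $[0,2\pi/K)$ with density proportional to $\sigma_K^{-2}$, and put $F_\Delta(w)=\int Z_\Delta(x,w)\,\varrho(dx)$. If $[0,1]$ is divided into consecutive intervals $\Delta_1,\dots,\Delta_M$, then $Z_{[0,1]}(x,w)=\sum_jZ_{\Delta_j}(x_j,w)$, where $x_j$ is the position of the solution at the left endpoint of $\Delta_j$. Hence \eqref{osc} yields
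\begin{equation}\label{additive}
\Bigl|Z_{[0,1]}(x,w)-\sum_{j=1}^MF_{\Delta_j}(w)\Bigr|\le\frac{2\pi M}{K}\qquad\text{for all }x\in\R,\ w\in C_0.
\end{equation}

\emph{Step 2: moments.} Since $\int\sigma_K^2f''\,d\varrho=0$ for all smooth $2\pi/K$-periodic $f$, the measure $\varrho$ is invariant for the solution modulo $2\pi/K$. The means of $\sigma_0^{-1}$ and $\sigma_0^{-2}$ over a period are $3^{-1/2}$ and $2\cdot3^{-3/2}$. Therefore
\[
\int\sigma_K\,d\varrho=\frac32,\qquad v:=\int\Bigl(\sigma_K-\frac32\Bigr)^2d\varrho=\frac{3\sqrt3}{2}-\frac94=0.348\ldots
\]
Moreover,
\[
Z_\Delta(x,B)=\int_\Delta\bigl(\sigma_K(Y_{[t_0,t]}(x,B))-\tfrac32\bigr)\,dB(t).
\]
The It\^o isometry and the invariance of $\varrho$ give, for all $h\in H$,
\begin{equation}\label{orth}
\EE F_\Delta(B)=0,\qquad\EE(F_\Delta(B)B[h])=0,\qquad\EE F_\Delta(B)^2\le v|\Delta|\le|\Delta|.
\end{equation}
With respect to $\varrho\otimes\PP$ the variable $Z_{[0,1]}$ has second moment $v$. Its fourth moment is at most $3(3/2)^4$, because the integrand is bounded by $3/2$. By H\"older's inequality its first absolute moment is at least $v^{3/2}(3(3/2)^4)^{-1/2}>1/20$. Now fix $x$ and put $Z=Z_{[0,1]}(x,B)$. By \eqref{osc},
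\begin{equation}\label{Zlarge}
\EE|Z|\ge1/20-2\pi/K.
\end{equation}

\emph{Step 3: the conditional mean.} Fix $Q_{m,P}$ with $\operatorname{rank}P\le n$. Put $A=10^5$, $\Theta=n+\|m\|_H^2$ and $M=\lceil An\Theta\rceil$. The measure $\Delta\mapsto|\Delta|+\theta(\Delta)/\Theta$ on $[0,1]$ has no atoms and has total mass at most $2$. Divide $[0,1]$ into $M$ intervals $\Delta_j$ of equal mass. Then
\[
|\Delta_j|\le2/M,\qquad\theta(\Delta_j)\le2\Theta/M\le1/2,\qquad\sum_j\theta(\Delta_j)\le\Theta.
\]
This partition depends on $(m,P)$, which is harmless since \eqref{additive} holds for every path and every partition. By \eqref{additive}, \eqref{orth} and Lemma~\ref{block},
\[
\Bigl|\int Z_{[0,1]}(x,w)\,Q_{m,P}(dw)\Bigr|\le\frac{2\pi M}{K}+\frac{2\Theta}{\sqrt M}\le\frac{2\pi(An\Theta+1)}{K}+2\sqrt{\frac{\Theta}{An}}.
\]
We apply this to the conditional laws in Lemma~\ref{cond}, for which $\EE\Theta\le2n$. With $\overline Z=\EE(Z\,|\,\Inf(B))$ we obtain
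\begin{equation}\label{Zsmall}
\EE|\overline Z|\le6\pi An^2/K+2\sqrt{2/A}\le6\pi An^2/K+0.009.
\end{equation}

If $C_1$ is large enough, then \eqref{Zlarge} and \eqref{Zsmall} imply $\EE|Z-\overline Z|\ge1/25$. The variable $U=u(\Inf(B))-x-\frac32B(1)$ is a function of $\Inf(B)$, and we may assume that it is integrable. By Jensen's inequality,
\[
1/25\le\EE|Z-U|+\EE|U-\overline Z|\le2\,\EE|Z-U|=2\,\EE|Y^x(1)-u(\Inf(B))|.\qedhere
\]
\end{proof}

Next we allow the frequency to vary slowly. The estimate must not deteriorate as $K$ grows, so we use a test function adapted to the period.

\begin{lemma}\label{stable}
There is an absolute constant $C_2$ such that the following holds. Let $\eta\in(0,1]$ and $K\ge2\pi$, and let $g\in C^\infty(\R)$ satisfy
\begin{equation}\label{g}
g'(0)=1,\qquad g'>0\ \text{ and }\ |g''|\le\eta^2g'\ \text{ on }[-1/\eta,1/\eta].
\end{equation}
Let $S$ solve
\begin{equation}\label{S}
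dS(t)=\sigma_K(g(S(t)))\,dB(t),\qquad S(0)=0.
\end{equation}
Then $\EE|S(1)+g(0)-Y^{g(0)}(1)|\le2\pi/K+C_2\sqrt\eta$.
\end{lemma}

\begin{proof}
Write $Y=Y^{g(0)}$ and $l=2\pi/K\le1$. Let $\zeta$ be the minimum of $1$ and the first time at which $|S|$ reaches $1/\eta$. Since $\EE S(\zeta)^2\le9$, we have $\PP(\zeta<1)\le9\eta^2$. On $[-1/\eta,1/\eta]$ we have $|\ln g'|\le\eta$, and hence $|g'-1|\le2\eta$ and $|g''|\le3\eta^2$. Up to time $\zeta$ the process $U=g(S)-Y$ thus satisfies $U(0)=0$ and $dU=\alpha\,dB+\beta\,dt$ with
\[
|\alpha|\le6\eta+2|\sin(KU/2)|,\qquad|\beta|\le14\eta^2.
\]
In particular, $\EE|U(t\wedge\zeta)|\le22$ for all $t$. Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and
\[
\Psi''(z)=\frac{\eta}{\eta^2+\sin^2(Kz/2)}.
\]
The function $\Psi''$ is positive and even, with period $l$ and mean $(1+\eta^2)^{-1/2}\in[1/2,1]$. It follows that
\[
|\Psi'(z)|\le|z|+1,\qquad\Psi(z)\ge\tfrac14\bigl((|z|-l)^+\bigr)^2.
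\]
As $\Psi''(U)\alpha^2\le40\eta$, It\^o's formula gives $\EE\Psi(U(\zeta))\le20\eta+14\cdot23\,\eta^2\le342\eta$. Consequently $\EE|U(\zeta)|\le l+37\sqrt\eta$. It remains to add the estimates
\begin{align*}
\EE|g(S(\zeta))-g(0)-S(\zeta)|&\le2\eta\,\EE|S(\zeta)|\le6\eta,\\
\EE|(S-Y)(1)-(S-Y)(\zeta)|&\le2\,\PP(\zeta<1)^{1/2}\le6\eta.\qedhere
\end{align*}
\end{proof}

From now on we fix $\eta\in(0,1/2]$ with $C_2\sqrt\eta\le1/200$, and we put
\[
\eps=\eta^2,\qquad\gamma=1/400,\qquad L=3600/\gamma.
\]
The solution map after the hidden interval is known to the method and may contract most distances. We therefore need to know that $S(1)$ is hard to compare with given thresholds. For an integer $i$ and an event $A$ put
\[
E_i(A)=\bigl(A\cap\{S(1)\le i\gamma\}\bigr)\cup\bigl(A^c\cap\{S(1)\ge(i+1)\gamma\}\bigr).
\]
Let $q_i(n)$ be the infimum of $\PP(E_i(A))$ over all $n$-informations $\Inf$ and all events $A$ in the $\sigma$-field generated by $\Inf(B)$.

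\begin{lemma}\label{threshold}
Assume \eqref{g}, \eqref{S} and $K\ge C_1(2Ln)^2$. Then
\[
\gamma\sum_{i=-L}^{L-1}q_i(n)\ge1/200.
\]
\end{lemma}

\begin{proof}
For each $i$ take an admissible event $A_i$, and put $\widehat S=-L\gamma+\gamma\sum_{i=-L}^{L-1}1_{A_i}$. This is a function of a $2Ln$-information. Lemmas~\ref{periodic} and~\ref{stable} imply $\EE|S(1)-\widehat S|\ge1/100$.

The point of $[-L\gamma,L\gamma]$ closest to $S(1)$ is $-L\gamma+\sum_i\min((S(1)-i\gamma)^+,\gamma)$. The $i$-th summand differs from $\gamma1_{A_i}$ by $\gamma1_{E_i(A_i)}$, unless $i\gamma<S(1)<(i+1)\gamma$, which happens for at most one $i$. Hence
\[
\frac1{100}\le\frac{\EE S(1)^2}{L\gamma}+\gamma+\gamma\sum_i\PP(E_i(A_i))\le\frac1{200}+\gamma\sum_i\PP(E_i(A_i)).\qedhere
\]
\end{proof}

We are ready to prove Theorem~\ref{t1}. Put $c_3=16C_1L^2/\eps$, write $X=X^\psi$, and let $I$ be the middle half of the interval on which \eqref{steep} holds. Thus $|I|=2r$.

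We first choose a time at which $X$ lies in $I$ with sufficient probability. By the Dambis--Dubins--Schwarz theorem, $X(t)=\beta(\langle X\rangle_t)$ for a Brownian motion $\beta$, possibly on an extended probability space. Since $1\le d\langle X\rangle_t/dt\le9$,
\[
\int_0^{\delta/2}\PP(X(t)\in I)\,dt\ge\frac19\int_{\delta/4}^{\delta/2}\PP(\beta(s)\in I)\,ds\ge\frac{\delta}{36}\cdot\frac{2r}{\sqrt{\pi\delta}}\,e^{-2R^2/\delta}.
\]
Hence there is $t_*\in[0,\delta/2]$ with
\begin{equation}\label{visit}
\PP(X(t_*)\in I)\ge\frac{r}{9\sqrt{\pi\delta}}\,e^{-2R^2/\delta}.
\end{equation}
Put $\tau=(\eps r)^2$ and $J=(t_*,t_*+\tau)\subseteq(0,\delta)$, and use the splitting \eqref{split}. It suffices to bound the error of an arbitrary $\widehat X\in\alg_N^J$. Put $n=N^3$.

Condition on a value of $W^-$ for which $x=X(t_*)\in I$. The process $S=(X(t_*+\tau\,\cdot)-x)/(\eps r)$ solves \eqref{S} with
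\[
K=\eps r\psi'(x),\qquad g(z)=\psi(x+\eps rz)/K.
\]
By \eqref{steep}, condition \eqref{g} holds and $K\ge\eps c_3N^6\ge C_1(2L(n+1))^2$.

For $|i|\le L$ let $\Phi_i$ be the value at time $T$ of the solution of the SDE in \eqref{sde1} that starts at $x+\eps ri\gamma$ at time $t_*+\tau$. The variables $\Phi_i$ are functions of $W^+$. Almost surely they are nondecreasing in $i$, and
\[
S(1)\le i\gamma\ \Rightarrow\ X(T)\le\Phi_i,\qquad S(1)\ge i\gamma\ \Rightarrow\ X(T)\ge\Phi_i.
\]
The difference of two solutions is a martingale whose integrand is bounded by $2$. With $c_2=L\gamma+1$ we thus have
\begin{equation}\label{gaps}
\EE(\Phi_{i+1}-\Phi_i\,|\,W^-)=\eps r\gamma,\qquad\EE\bigl((\Phi_L-\Phi_{-L})^2\,|\,W^-\bigr)^{1/2}\le2c_2\sqrt T.
\end{equation}

Put $A_i=\{\nu\le n,\ \widehat X>(\Phi_i+\Phi_{i+1})/2\}$. On $E_i(A_i)\cap\{\nu\le n\}$, one half of the interval $[\Phi_i,\Phi_{i+1}]$ lies between $X(T)$ and $\widehat X$. These intervals have disjoint interiors, so
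\[
|X(T)-\widehat X|\ge\frac12\sum_{i=-L}^{L-1}(\Phi_{i+1}-\Phi_i)\,1_{E_i(A_i)}-\frac12(\Phi_L-\Phi_{-L})\,1_{\{\nu>n\}}.
\]
If $W^+$ is fixed as well, then $A_i$ is determined by $D_n$. Lemma~\ref{reduce} therefore gives $\PP(E_i(A_i)\,|\,W^-,W^+)\ge q_i(n+1)$, and the right hand side does not depend on $W^+$. By \eqref{gaps} and Lemma~\ref{threshold} we conclude that, almost surely on $\{X(t_*)\in I\}$,
\[
\EE\bigl(|X(T)-\widehat X|\,\big|\,W^-\bigr)\ge\frac{\eps r}{400}-c_2\sqrt T\;\PP(\nu>n\,|\,W^-)^{1/2}.
\]
Integrate over this event, and use \eqref{visit}, Jensen's inequality and $\PP(\nu>n)\le N^{-2}$. This proves Theorem~\ref{t1} with $c_1=\eps/(3600\sqrt\pi)$.\qed

\section{Proof of Theorem \ref{t2}}\label{proof2}

We first solve \eqref{sde2}. For $w\in C([0,T])$ with $w(0)=0$ put $\omega_w(t)=f_1(t)w(t)-\int_0^tf_1'(s)w(s)\,ds$. Let $z_w$ solve
\begin{equation}\label{ode}
z_w'(t)=\frac{f_1(t)}{1+(z_w(t)+\omega_w(t))^2},\qquad z_w(0)=0,
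\end{equation}
and put $F(w)=z_w(\tau_1)+\omega_w(\tau_1)$. The function $F$ is continuous and differs from a nonzero linear functional by at most $T$, so it is surjective. Since the Wiener measure has full support, $F(W)$ lies in every nonempty open set with positive probability.

We have $\widetilde X_2^\psi(t)\ge t$, with equality for $t\le\tau_1$. Hence $\widetilde X^\psi_1(t)=F(W)$ for $t\ge\tau_1$, and
\[
\widetilde X_2^\psi(T)=\Gamma\bigl(\cos\psi(F(W))\bigr).
\]
Here $\Gamma(c)=x_c(T)$ for $c\in[-1,1]$, where $x_c'=1+f_2(x_c)(1+c)$ and $x_c(\tau_1)=\tau_1$. The value $x_c(\tau_2)\ge\tau_2$ is continuous and nondecreasing in $c$, and $\Gamma(c)=x_c(\tau_2)+(T-\tau_2)(2+c)$. Thus the inverse of $\Gamma$ extends to a function $\Gamma^-\colon\R\to[-1,1]$ with Lipschitz constant $1/(T-\tau_2)$. For every approximation $\widehat X$ we get
\begin{equation}\label{invert}
\|\widetilde X^\psi(T)-\widehat X\|\ge(T-\tau_2)\,\bigl|\cos\psi(F(W))-\Gamma^-(\widehat X_2)\bigr|.
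\end{equation}

\begin{lemma}\label{RL}
Let $J=(t_*,t_*+\tau)\subseteq(0,\tau_0)$, $n\in\N$ and $\rho\in C_c^\infty(\R)$. Then
\[
\lim_{K\to\infty}\ \sup\ \EE\bigl|\EE\bigl(\rho(F(W))\cos(KF(W))\,\big|\,D_n\bigr)\bigr|=0,
\]
where the supremum is over all choices of $\varphi_1,\dots,\varphi_n$ in Section~\ref{approx}.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the span of the functions $1_J(t)\sin(j\pi(t-t_*)/\tau)$, $j=1,\dots,n+2$, and let $\mathcal S=\{u\in\mathcal E:\int_J(u')^2=1\}$. For $u\in\mathcal S$ put $\lambda_u(w)=\int_Ju'\,dw$ and
\[
F_{w,u}(\xi)=F\bigl(w+(\xi-\lambda_u(w))u\bigr),\qquad G_K(w,u)=\int_\R\rho(F_{w,u})\cos(KF_{w,u})\,d\mathcal N(0,1).
\]
By Lemmas~\ref{reduce} and~\ref{cond}, given $D_n$ the processes $W^\pm$ in \eqref{split} are fixed and $B$ has a law $Q_{m,P}$ with $\operatorname{rank}P\le n+1$. Since $\dim\mathcal E=n+2$, there is $u\in\mathcal S$ such that the unit vector $\sqrt\tau\,u'(t_*+\tau\,\cdot)\in H$ is orthogonal to $P(H)$. By \eqref{Q}, under the conditional law $\lambda_u(W)$ is standard normal and independent of $W-\lambda_u(W)u$. Hence the supremum in the lemma is at most $\EE\sup_{u\in\mathcal S}|G_K(W,u)|$. By dominated convergence and compactness of $\mathcal S$, it suffices to show that $G_{K_j}(w,u_j)\to0$ whenever $w$ is fixed, $K_j\to\infty$ and $u_j\to u$ in $\mathcal S$.

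We have $\omega_{w+\tilde u}=\omega_w+\tilde u$ for $\tilde u\in\mathcal E$. Solutions of \eqref{ode} depend analytically on these parameters, so $\tilde u\mapsto F(w+\tilde u)$ is real analytic on $\mathcal E$. Thus $F_{w,u}$ is real analytic, and $F_{w,u_j}\to F_{w,u}$ locally uniformly with all derivatives.

Moreover, $F_{w,u}$ is not constant. Indeed, $z_{w+\xi u}(t_*)$ does not depend on $\xi$, and the increment of $z_{w+\xi u}$ over $J$ is positive. This increment tends to zero as $\xi\to\infty$, because $|z_{w+\xi u}|\le T$ and $u$ has finitely many zeros in $J$. Finally, $F(w+\xi u)$ is a strictly increasing function of $z_{w+\xi u}(t_*+\tau)$, and this function does not depend on $\xi$.

It follows that the zeros of $F_{w,u}'$ are isolated. Given $\alpha>0$, choose a smooth cutoff with values in $[0,1]$, with compact support in $\{F_{w,u}'\ne0\}$, and with $\mathcal N(0,1)$-integral at least $1-\alpha$. Inserting it into the integral $G_{K_j}(w,u_j)$ changes the value by at most $\alpha\sup|\rho|$. The resulting integral is $O(1/K_j)$ by one integration by parts. Since $\alpha$ is arbitrary, the lemma follows.
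\end{proof}

We now construct $\psi$. For $k\in\N$ let $\rho_k\colon\R\to[0,1]$ be a nonzero smooth function supported in $[2k,2k+1]$, and put $p_k=\EE\rho_k(F(W))>0$. Choose integers $N_1<N_2<\dots$ such that $a_N\le(T-\tau_2)p_k/4$ for $N\ge N_k$, and choose integers $n_k\ge8N_{k+1}/p_k$.

Let $\mathcal J_k$ be a finite family of open subintervals of $(0,\tau_0)$ such that every open subinterval of length at least $\min_{N<N_{k+1}}\delta_N$ contains one of them. Apply Lemma~\ref{RL} with $\rho=\rho_k$, $n=n_k$ and each $J\in\mathcal J_k$. We obtain $K_k$ such that all these suprema are at most $p_k/12$ for $K\ge K_k$. Let $\psi\in C^\infty(\R)$ satisfy $\psi(x)=K_kx$ on $[2k,2k+1]$ for all $k$.

Let $N<N_{k+1}$, $|J|\ge\delta_N$ and $\widehat X\in\alg_N^J$. By shrinking $J$ we may assume that $J\in\mathcal J_k$. Write $F=F(W)$ and $U=\Gamma^-(\widehat X_2)$. The variable $U1_{\{\nu\le n_k\}}$ is a function of $D_{n_k}$, and $|U|\le1$. Therefore
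\begin{align*}
\EE|\cos\psi(F)-U|&\ge\EE\bigl(\rho_k(F)\cos(K_kF)(\cos(K_kF)-U)\bigr)\\
&=\frac{p_k}{2}+\frac12\,\EE\bigl(\rho_k(F)\cos(2K_kF)\bigr)-\EE\bigl(\rho_k(F)\cos(K_kF)\,U\bigr)\\
&\ge\frac{p_k}{2}-\frac{p_k}{24}-\frac{p_k}{12}-\PP(\nu>n_k)\ge\frac{p_k}{4}.
\end{align*}
By \eqref{invert}, the error of $\widehat X$ is at least $(T-\tau_2)p_k/4$. For $N_k\le N<N_{k+1}$ this is at least $a_N$. For $N<N_1$ we use the bound with $k=1$. Theorem~\ref{t2} follows with $\kappa=\min\bigl(1,(T-\tau_2)p_1/(4\sup_Na_N)\bigr)$.\qed

\end{document}
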